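# Completing the square: a short proof that a confined atom in a heat bath has an equilibrium state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Könenberg proved that an atom with infinitely many levels, coupled linearly and quadratically to a Bose heat bath, has a KMS state under a smallness condition on the coupling. We give a short proof with explicit constants. Completing a square bounds the interaction from below, and the three-lines theorem turns this lower bound into a bound on the KMS vector. Since only a lower bound is used, the proof also covers confined non-relativistic QED at every coupling and temperature.

## 1. Introduction

**Previous results.** Let $\Omega$ be a KMS vector with Liouvillean $L$, and let $Q$ be an interaction. The perturbed KMS vector should be $e^{-\beta(L+Q)/2}\Omega$. The problem is to show that $\Omega$ lies in the domain of this operator.

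Araki [A1] proved this for bounded $Q$. Bach, Fröhlich and Sigal [BFS] treated finite-level atoms. Dereziński, Jakšić and Pillet [DJP] allowed self-adjoint $Q$ with $\Omega\in D(e^{-\beta Q/2})$. That condition fails at low temperature even for a harmonic oscillator with dipole coupling [K, §7].

For infinite-level atoms, the best general result I know is Könenberg's main theorem [K, Theorem 1.3], and his is the only proof I know. It estimates every term of the imaginary-time Dyson series, using Wick pairings, Hölder's inequality for traces, singular simplex integrals and Stirling's formula.

**What is new.** We prove that theorem without any of these estimates. We complete a square to get $Q\ge -B-R$, where $B$ is a function of the atomic Hamiltonian and $R$ is quadratic in the field with bounded coefficients. One application of the three-lines theorem separates $B$ from $R$. Then $B$ contributes an atomic partition function and $R$ contributes a geometric series. This is Lemma 4 and Section 4.

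We also prove the supporting Theorems 1.1 and 1.2 of [K], so no result of [K] is used. Section 6 gives two further consequences: minimal coupling needs no smallness condition, and the oscillator theorem [K, Theorem 1.4] holds up to the stability threshold.

**Credit.** Lemma 4 is a variant of Araki's Golden–Thompson inequality [A2]. Versions with several factors, and the idea of proving them by interpolation, come from Sutter, Berta and Tomamichel [SBT]; see [H, JL] for von Neumann algebras. We give a direct proof that needs no noncommutative $L^p$ spaces. The analytic continuation and smoothing in Section 3 follow the methods of [DJP, K]. The comparison operator in Section 5 is Könenberg's.

## 2. Setting and results

Inner products are antilinear in the first variable. An identity involving an unbounded operator includes the corresponding domain assertion. We put $\|T\phi\|=\infty$ if $\phi\notin D(T)$.

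### The model

The atom has a separable Hilbert space $\mathcal H$ with a conjugation. Its Hamiltonian $H_{\rm el}$ is bounded below, and $H=H_{\rm el}-\inf\sigma(H_{\rm el})+1$. Bosons have momenta $k\in X$, where $X=\mathbb R^3$ or $\mathbb R^3\times\{\pm\}$, and energy $\alpha(k)>0$ almost everywhere. Fix $\beta>0$ and put $\rho=(e^{\beta\alpha}-1)^{-1}$. Then
$$1+2\rho=\coth(\beta\alpha/2)\le 1+\frac{2}{\beta\alpha}.\tag{1}$$

We work in $\mathcal H\otimes\mathcal H\otimes\mathcal F$, where $\mathcal F$ is the Bose Fock space over $L^2(X\times\{1,2\})$. Its annihilation operators are $a_x$ and its number operator is $N$. Operators on $\mathcal H$ act on the first factor.

The conjugation $J$ takes complex conjugates, exchanges the two copies of $\mathcal H$, and exchanges the labels $1,2$. Write $T'=JTJ$. With $\ell(k,1)=\alpha(k)$ and $\ell(k,2)=-\alpha(k)$, set
$$L=H-H'+d\Gamma(\ell),\qquad M=1+d\Gamma(1+|\ell|).$$

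For a weakly measurable family $G(k)$ of operators on $\mathcal H$, put
$$b^*(G)=\int G(k)\big(\sqrt{1+\rho}\;a^*_{k,1}+\sqrt\rho\;a_{k,2}\big)\,dk,\qquad \Phi(G)=b(G)+b^*(G),\tag{2}$$
where $b(G)$ is the formal adjoint of $b^*(G)$. This is the normalization of [K, §4]; including a factor $2^{-1/2}$ in $\Phi$ would only improve our constants. Let $\|G\|_\beta^2=\int(1+2\rho)\|G(k)\|^2dk$. The usual number estimates give
$$\|Y\phi\|\le 2\|G\|_\beta\,\|(N+1)^{1/2}\phi\|\qquad\text{for }Y=b(G),\ b^*(G),\ \Phi(G).\tag{3}$$

The interaction is
$$Q=\Phi(F)+\sum_{j=1}^r\big(\Phi(G_j)\Phi(\hat G_j)+\Phi(\hat G_j)\Phi(G_j)\big).$$
As in [K], we assume throughout that
$$\int(\alpha+\alpha^{-1})\|G(k)\|^2dk<\infty\qquad\text{for }G=G_j,\ \hat G_j,\ FH^{-1/2},\ F^*H^{-1/2}.\tag{4}$$
Then $Q$ is symmetric on $\mathcal E=D(H)\cap D(N)$, and the number estimates give
$$\|Q\phi\|\le C\|(N+1)\phi\|+C\|H^{1/2}(N+1)^{1/2}\phi\|.\tag{5}$$

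Let $\mathfrak M$ be the von Neumann algebra generated by $\mathcal B(\mathcal H)$ and the operators $e^{i\Phi(f)}$, with $f$ scalar and $\|f\|_\beta<\infty$. We use two standard facts about the uncoupled system [AW, JP].

* The commutant of $\mathfrak M$ is $\mathfrak M'=J\mathfrak MJ$. Also $L'=-L$ and $e^{itL}\mathfrak Me^{-itL}=\mathfrak M$.
* Suppose $Z=\operatorname{Tr}e^{-\beta H}<\infty$, and let $H\varphi_n=h_n\varphi_n$ be an orthonormal eigenbasis. Then $\Omega=Z^{-1/2}\sum_n e^{-\beta h_n/2}\varphi_n\otimes\bar\varphi_n\otimes\text{vacuum}$ is cyclic and separating, $L\Omega=0$, and
$$e^{-\beta L/2}A\Omega=JA^*\Omega\qquad(A\in\mathfrak M).\tag{6}$$

Statements involving $\Omega$ always assume $Z<\infty$.

### The theorems

**Theorem 1** (Theorems 1.1 and 1.2 of [K]).

(a) *The operators $L+Q$ and $L+Q-Q'$ are essentially self-adjoint on every core of $H+H'+M$. Denote their closures by $K$ and $L_Q$.*

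(b) *The maps $\tau_t(A)=e^{itL_Q}Ae^{-itL_Q}$ preserve $\mathfrak M$.*

(c) *If $\Omega\in D(e^{-\beta K/2})$, then $e^{-\beta K/2}\Omega$, normalized, defines a faithful $(\tau,\beta)$-KMS state.*

For the main theorem, let $0\le\gamma\le\frac12$ and
$$\eta_1=\sum_j\int\big(\|G_j\|^2+\|\hat G_j\|^2\big)\Big(2+\frac4\alpha\Big)dk,\qquad 
\eta_2=\int\|FH^{-\gamma}\|^2\Big(2+\frac4\alpha\Big)dk<\infty .$$
These are the parameters of [K], except that $\eta_2$ there contains an additional term with $F^*$, which we do not need. Put
$$\beta_c=\inf\{t>0:\operatorname{Tr}e^{-tH}<\infty\},\qquad \delta=1-\beta_c/\beta.$$
Hypothesis 1 of [K] says that $\operatorname{Tr}e^{-(\beta-\epsilon)H}<\infty$ for some $\epsilon\in(0,\beta)$. Equivalently, $\beta>\beta_c$.

**Theorem 2** (main theorem). *Let $\beta>\beta_c$. Then $\Omega\in D(e^{-\beta K/2})$, and so a $(\tau,\beta)$-KMS state exists, in each of the following cases:*

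1. *$\gamma<\frac12$ and $4(1+\beta)\eta_1<1$;*
2. *$\gamma=\frac12$ and $4(1+\beta)(\eta_1+\eta_2/\delta)<1$.*

*More precisely, whenever $s>0$ and $\kappa_s:=4(1+\beta)(\eta_1+\eta_2/s)<1$,*
$$\|e^{-\beta K/2}\Omega\|^2\le\frac1{1-\kappa_s}\cdot\frac{\operatorname{Tr}e^{-\beta(H-sH^{2\gamma})}}{\operatorname{Tr}e^{-\beta H}}.\tag{7}$$

This contains [K, Theorem 1.3], whose conditions are $(1+\beta)\eta_1\ll1$ and $(1+\beta)(\eta_1+\eta_2)\ll1$ respectively. Indeed, $\delta\ge\epsilon/(\beta_c+\epsilon)$, so case 2 applies as soon as
$$(1+\beta)(\eta_1+\eta_2)<\frac{\epsilon}{4(\beta_c+\epsilon)}.$$
This threshold depends only on the atom and on $\epsilon$. It equals $\frac14$ if the atom has a Gibbs state at every temperature.

## 3. Two general lemmas

This section uses only the two facts about the uncoupled system, and here $K$ denotes a general self-adjoint operator.

Call a pair $(K,\Lambda)$ of self-adjoint operators *admissible* if, for all real $t$,
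$$U_t:=e^{itK}e^{-itL}\in\mathfrak M,\qquad e^{it\Lambda}=U_tU_t'\,e^{itL}.$$
Conjugation by $e^{it\Lambda}$ then preserves $\mathfrak M$, because $U_t'\in\mathfrak M'$. Admissibility passes to strong resolvent limits.

For $V=V^*\in\mathfrak M$, the pair $(L+V,\,L+V-V')$ is admissible. Indeed,
$$\dot U_t=iU_tV(t),\qquad V(t)=e^{itL}Ve^{-itL}\in\mathfrak M,\tag{8}$$
so $U_t\in\mathfrak M$. The product $U_tU_t'$ solves (8) with $V-V'$ in place of $V$, so it equals $e^{it(L+V-V')}e^{-itL}$.

Call a function *regular* if it is bounded and continuous on the strip $0\le\operatorname{Re}z\le\beta/2$ and holomorphic inside.

**Lemma 3.** *Let $(K,\Lambda)$ be admissible, and suppose that $\Psi=e^{-\beta K/2}\Omega$ exists. Then*
$$e^{-\beta K/2}A\Omega=JA^*\Psi=e^{-\beta\Lambda/2}A\Psi\qquad(A\in\mathfrak M).\tag{9}$$
*Moreover $J\Psi=\Psi$, $\Lambda\Psi=0$, and $\Psi$ is a cyclic and separating $\beta$-KMS vector for $\tau_t=e^{it\Lambda}(\cdot)e^{-it\Lambda}$.*

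*Proof.* Both identities follow from one claim. Let $K_1,K_2$ be self-adjoint with $e^{itK_2}=U_te^{itK_1}$, and let $\Xi$ be a vector. Then
$$e^{-\beta K_1/2}A\Xi=JA^*\Omega\ \text{ for all }A\quad\Longrightarrow\quad e^{-\beta K_2/2}A\Xi=JA^*\Psi\ \text{ for all }A.$$

To prove it, take $\phi$ of bounded spectral support for $K_1$, and consider the regular function
$$g_\phi(z)=\langle e^{(\beta/2-\bar z)K_1}\phi,\ JA^*e^{-\bar zK}\Omega\rangle.$$
Since $JA^*e^{itK}\Omega=JA^*U_t\Omega=e^{-\beta K_1/2}U_t^*A\Xi$, we have
$$g_\phi(it)=\langle e^{itK_2}\phi,A\Xi\rangle,\qquad g_\phi(\beta/2)=\langle\phi,JA^*\Psi\rangle.\tag{10}$$
We have $|g_\phi|\le C\|\phi\|$ on both boundary lines, hence on the whole strip. By uniform approximation, a regular function $g_\phi$ satisfying (10) exists for every $\phi$.

If $\phi$ has bounded spectral support for $K_2$, the values on the imaginary axis force $g_\phi(z)=\langle e^{-\bar zK_2}\phi,A\Xi\rangle$. Such vectors form a core for $e^{-\beta K_2/2}$, so setting $z=\beta/2$ proves the claim.

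By (6), the claim applies to $(K_1,K_2,\Xi)=(L,K,\Omega)$ and gives the first identity in (9). Conjugating that identity by $J$ gives $e^{\beta K'/2}A\Psi=JA^*\Omega$ for all $A$. Since $U_t'e^{itL}=e^{-itK'}$, the claim also applies to $(-K',\Lambda,\Psi)$ and gives the second identity.

Taking $A=1$ yields $J\Psi=\Psi$ and $\Lambda\Psi=0$. If $A^*\Psi=0$, then $A\Omega=0$ by (9), so $A=0$. Thus $\Psi$ is separating, and it is cyclic because $J\Psi=\Psi$.

Finally, for $A_1,A_2\in\mathfrak M$, the function $\langle e^{-i\bar z\Lambda/2}A_1^*\Psi,e^{iz\Lambda/2}A_2\Psi\rangle$ is bounded and continuous on $0\le\operatorname{Im}z\le\beta$ and holomorphic inside. At $z=t$ it equals $\langle\Psi,A_1\tau_t(A_2)\Psi\rangle$. At $z=t+i\beta$ it equals $\langle\Psi,\tau_t(A_2)A_1\Psi\rangle$, by (9). This is the KMS condition. ∎

We will pass to limits using the following fact. If $K_n\to K$ in the strong resolvent sense, then
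$$\|e^{-\beta K/2}\Omega\|\le\liminf_n\|e^{-\beta K_n/2}\Omega\|.\tag{11}$$
To see this, apply the convergence to the bounded continuous function $\min(e^{-\beta x/2},m)$, and let $m\to\infty$.

**Lemma 4.** *Let $V,B,R\in\mathfrak M$ be self-adjoint with $V+B+R\ge0$. Then*
$$\|e^{-\beta(L+V)/2}\Omega\|\le m:=\sup_{t\in\mathbb R}\|e^{\beta R/2}e^{(\beta/2+it)B}\Omega\|.$$

*Proof.* Put $K=L+V$, and suppose first that $\Psi=e^{-\beta K/2}\Omega$ exists. By Lemma 3, $J\Psi=\Psi$ and $\Psi\in D(L+V-V')=D(L)$. Since $L'=-L$, it follows that $\langle\Psi,L\Psi\rangle=0$. Consider the regular function
$$f(z)=\langle Je^{zB}e^{zR}\Psi,\ e^{zK}\Psi\rangle .$$
Clearly $|f(it)|\le\|\Psi\|^2=f(0)$. For $z=\beta/2+it$, the first identity in (9) gives
$$|f(z)|=|\langle e^{\bar zR}e^{\bar zB}\Omega,\ e^{itK}\Psi\rangle|\le m\|\Psi\|.$$
By the three-lines theorem,
$$|f(x)|\le f(0)\,(m/\|\Psi\|)^{2x/\beta}\qquad(0\le x\le\beta/2).$$
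Since $\Psi\in D(K)\cap D(e^{\beta K/2})$, the right derivative of $f$ at $0$ exists. It equals
$$\langle\Psi,(B+R+K)\Psi\rangle=\langle\Psi,(B+R+V)\Psi\rangle\ge0.$$
Comparing derivatives at $0$ gives $\|\Psi\|\le m$.

It remains to show that $\Psi$ always exists. Let $V_n=\sqrt{n/\pi}\int e^{-nt^2}V(t)\,dt$. Then $\|V_n\|\le\|V\|$ and $V_n\to V$ strongly. The function $V_n(t)$ is entire in $t$, hence so is the corresponding solution $U_t$ of (8). Thus $e^{it(L+V_n)}\Omega=U_t\Omega$ is entire, and $e^{-\beta(L+V_n)/2}\Omega$ exists. By the first part, with $B=0$ and $R=\|V\|$, its norm is at most $e^{\beta\|V\|/2}$. Now use (11). ∎

## 4. Proof of the main theorem

From now on $K$ is again the closure of $L+Q$. Call $(B,R)$ a *stabilizing pair* if:

* $B=g(H)$ for a function $g$ with $0\le g(h)\le Ch$ on $[1,\infty)$;
* $R=\sum_iY_i^*Y_i$ is a finite sum, defined on $D(N)$, where each $Y_i$ is $b(E_i)$ or $\Phi(E_i)$ with $\|E_i\|_\beta<\infty$;
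* $T:=Q+B+R\ge0$ on $\mathcal E$.

**Step 1: complete the square.** For $s>0$ put
$$E_0=s^{-1/2}FH^{-\gamma},\qquad E_j=2^{-1/2}(G_j-\hat G_j),$$
$$B=sH^{2\gamma},\qquad R=b^*(E_0)b(E_0)+\sum_{j=1}^r\Phi(E_j)^2 .$$
Since $b^*(F)=\sqrt s\,b^*(E_0)H^\gamma$, we have, for $\phi\in\mathcal E$,
$$\langle\phi,(Q+B+R)\phi\rangle=\big\|\big(\sqrt s\,H^\gamma+b(E_0)\big)\phi\big\|^2+\frac12\sum_j\|\Phi(G_j+\hat G_j)\phi\|^2\ge0.$$
So $(B,R)$ is stabilizing. Taking $\gamma=\frac12$ shows that (4) alone guarantees a stabilizing pair.

**Step 2: truncate.** Let $(B,R)$ be any stabilizing pair. The commutant $\mathfrak M'$ is generated by the unitaries on the second copy of $\mathcal H$ and the Weyl operators $W=Je^{i\Phi(f)}J$. All of these preserve $D(N)$ and $\mathcal E$, and they commute with $R$ and $T$.

For $W$ this holds because $W^*a_xW=a_x-iu(x)$, where $u(k,1)=\sqrt\rho\,f$ and $u(k,2)=\sqrt{1+\rho}\,\bar f$. The two resulting shifts in (2) cancel.

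The Friedrichs extensions $R_{\rm F}$ and $T_{\rm F}$ commute with the same unitaries. Hence
$$T_n=\min(T_{\rm F},n),\qquad R_n=\min(R_{\rm F},n),\qquad B_n=\min(B,n)$$
belong to $\mathfrak M$. The operators $V_n=T_n-B_n-R_n$ satisfy
$$V_n=V_n^*\in\mathfrak M,\qquad V_n+B_n+R_n\ge0,\qquad V_n\phi\to Q\phi\quad(\phi\in\mathcal E).\tag{12}$$

**Step 3: compare.** We use Theorem 1(a), which is proved in Section 5 and needs only (12) from this section. Convergence on a common core implies strong resolvent convergence [RS, Theorem VIII.25]. So, in that sense,
$$L+V_n\to K,\qquad L+V_n-V_n'\to L_Q.$$
Therefore $(K,L_Q)$ is admissible. Together with Lemma 3, this proves Theorem 1(b) and (c).

Now apply Lemma 4 to $V_n,B_n,R_n$. The vector $\xi=e^{(\beta/2+it)B_n}\Omega$ satisfies
$$N\xi=0,\qquad \|\xi\|^2\le Z^{-1}\operatorname{Tr}e^{-\beta(H-B)}.$$
Since $R$ preserves the finite-particle vectors, the spectral theorem gives $\|e^{\beta R_n/2}\xi\|^2\le C_R\|\xi\|^2$, where
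$$C_R=\sup_{N\zeta=0,\ \|\zeta\|=1}\ \sum_{m\ge0}\frac{\beta^m}{m!}\langle\zeta,R^m\zeta\rangle .$$
Lemma 4 and (11) now give, for every stabilizing pair,
$$\|e^{-\beta K/2}\Omega\|^2\le C_R\,Z^{-1}\operatorname{Tr}e^{-\beta(H-B)}.\tag{13}$$

**Step 4: count bosons.** Put $\kappa=8\beta\sum_i\|E_i\|_\beta^2$. If $\phi$ has at most $2m$ bosons, then $R\phi$ has at most $2m+2$, and (3) gives $\|\beta R\phi\|\le\kappa(m+1)\|\phi\|$. Hence $\|(\beta R)^m\zeta\|\le\kappa^m m!\,\|\zeta\|$ when $N\zeta=0$. Thus
$$C_R\le(1-\kappa)^{-1}\qquad\text{if }\kappa<1.\tag{14}$$

For the pair of Step 1 we have $\|E_j(k)\|^2\le\|G_j(k)\|^2+\|\hat G_j(k)\|^2$ for $j\ge1$. Also $2\beta(1+2\rho)\le(1+\beta)(2+4/\alpha)$ by (1). So $\kappa\le\kappa_s$, and (13) and (14) prove (7).

If $\gamma<\frac12$, then $sH^{2\gamma}\le\frac\delta2H+C_s$, so the trace in (7) is finite for every $s$. Taking $s$ large proves case 1. If $\gamma=\frac12$, the trace is finite for $s<\delta$. Taking $s$ close to $\delta$ proves case 2. ∎

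## 5. Self-adjointness: proof of Theorem 1(a)

We use Nelson's commutator theorem [RS, Theorem X.37]. Let $S\ge1$ be self-adjoint, and let $P$ be symmetric on a core of $S$, where it satisfies
$$\|P\phi\|\le C\|S\phi\|,\qquad|\operatorname{Im}\langle P\phi,S\phi\rangle|\le C\langle\phi,S\phi\rangle .$$
Then the closure of $P$ is self-adjoint, and every core of $S$ is a core for it.

For $\sigma\in\{0,1\}$ take
$$P=L+Q-\sigma Q',\qquad S_0=H+H'+cM,\qquad S=S_0+Q+\sigma Q'.$$
Let $\mathcal D$ be the space of vectors of bounded spectral support for $S_0$. For large $c$, (5) gives $\|(Q+\sigma Q')\phi\|\le\frac12\|S_0\phi\|$, and hence the same bound for quadratic forms. By Kato–Rellich, $S$ is self-adjoint on $D(S_0)$, with core $\mathcal D$. Moreover $S\ge\frac12S_0\ge1$ and $\|P\phi\|\le C\|S\phi\|$.

Let $\phi\in\mathcal D$. The number $\langle(H+Q)\phi,(H'+\sigma Q')\phi\rangle$ is real. Indeed, by (12) the two operators are limits on $\mathcal D$ of self-adjoint elements of $\mathfrak M$ and $\mathfrak M'$ respectively. Therefore $\operatorname{Im}\langle P\phi,S\phi\rangle$ is a linear combination of terms
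$$\operatorname{Im}\langle d\Gamma(w)\phi,Q\phi\rangle,\qquad w\text{ real},\quad|w|\le1+|\ell|,$$
and of the same terms with $Q'$. The latter reduce to the former on conjugating by $J$.

We have $a_x\phi\in\mathcal D$ for almost every $x$, and $Q$ is symmetric. So
$$\operatorname{Im}\langle d\Gamma(w)\phi,Q\phi\rangle=\operatorname{Im}\int w(x)\langle a_x\phi,a_xQ\phi\rangle\,dx=\operatorname{Im}\int w(x)\langle a_x\phi,[a_x,Q]\phi\rangle\,dx .$$
The commutator $[a_x,\Phi(G)]$ is $\sqrt{1+\rho}\,G(k)$ for $x=(k,1)$, and $\sqrt\rho\,G(k)^*$ for $x=(k,2)$. By (1), (3) and (4),
$$\|[a_x,Q]\phi\|\le v(x)\|S_0^{1/2}\phi\|,\qquad\text{where }\int(1+|\ell|)\,v^2\,dx<\infty .$$
By Cauchy–Schwarz, each term is at most $C\|M^{1/2}\phi\|\,\|S_0^{1/2}\phi\|$ in absolute value. This is bounded by a constant times $\langle\phi,S\phi\rangle$. ∎

## 6. Two further consequences

### Minimal coupling

Let $H_{\rm el}=-\Delta+v$ be a form sum on $L^2(\mathbb R^d)$, with $v_+\in L^1_{\rm loc}$ and $v_-$ infinitesimally form bounded with respect to $-\Delta$. Assume $\beta_c=0$. Coulomb systems in a harmonic trap are examples.

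Let $p_j=-i\partial_j$. Let $A_j(k)$ be multiplication by a bounded $C^1$ function with bounded gradient, and assume $\int(\alpha+\alpha^{-1})\|A_j(k)\|_{C^1}^2dk<\infty$. The choice $G_j=\hat G_j=A_j/\sqrt2$ and $F=-\sum_j(p_jA_j+A_jp_j)$ satisfies (4) and gives, as a form,
$$Q=\sum_j\big[(p_j-\Phi(A_j))^2-p_j^2\big].$$
This includes confined spinless non-relativistic QED with an ultraviolet cutoff.

**Corollary 5.** *For this model, $\Omega\in D(e^{-\beta K/2})$ for every $\beta>0$, with no smallness condition on the $A_j$.*

*Proof.* For $0<\theta<1$, completing the square gives
$$Q\ge-\theta\sum_jp_j^2-R,\qquad R=(\theta^{-1}-1)\sum_j\Phi(A_j)^2 .$$
Choose $\theta$ so close to $1$ that $\kappa<1$ in (14). For $\theta<\theta_1<1$ we have $\theta\sum_jp_j^2\le B:=\theta_1H+C$. Then $(B,R)$ is stabilizing and $\operatorname{Tr}e^{-\beta(H-B)}<\infty$. Apply (13). ∎

### The harmonic oscillator

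Let $H_{\rm el}=-\partial_q^2+\Theta^2q^2$ and $Q=\lambda q\,\Phi(f)$, where $\Theta>0$, $\lambda\in\mathbb R$, and $f$ is scalar with $\int(\alpha+\alpha^{-1})|f|^2dk<\infty$.

**Corollary 6.** *If $|\lambda|\,\|\alpha^{-1/2}f\|<\Theta$, then $\Omega\in D(e^{-\beta K/2})$ for every $\beta>0$.*

Theorem 1.4 of [K] assumes $2|\lambda|\,\|\alpha^{-1/2}f\|<\Theta$. Our constant is the stability threshold: if $|\lambda|\,\|\alpha^{-1/2}f\|>\Theta$, coherent trial states show that the zero-temperature Hamiltonian is unbounded below.

*Proof.* Choose $\theta\in(0,1)$ with $|\lambda|\,\|\alpha^{-1/2}f\|<\theta\Theta$. Partition $X$ into the sets
$$X_j=\{(j-1)h<1/\alpha\le jh\}\quad(1\le j\le m),\qquad X_0=\{1/\alpha>mh\}.$$
Put $f_j=f1_{X_j}$, discard those that vanish, and let $e_j=f_j/\|f_j\|$. Define $\mu_j>0$ by
$$n_j:=\langle e_j,\rho e_j\rangle=(e^{\beta\mu_j}-1)^{-1}.$$
Then $1/\mu_j\le jh$ for $j\ge1$, and $1/\mu_0\le\beta(1+n_0)$. Hence
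$$\sum_j\frac{\|f_j\|^2}{\mu_j}\le\|\alpha^{-1/2}f\|^2+h\|f\|^2+\beta\int_{X_0}(1+\rho)|f|^2dk.$$
Taking $h$ small and then $m$ large, we get $\lambda^2\sum_j\|f_j\|^2/\mu_j\le\theta^2\Theta^2$.

Let $b_j=b(e_j)$ and $R=\theta\sum_j\mu_jb_j^*b_j$. By Cauchy–Schwarz, $\lambda^2\|b(f)\phi\|^2\le\theta\Theta^2\langle\phi,R\phi\rangle$. Therefore
$$|\langle\phi,Q\phi\rangle|\le2|\lambda|\,\|q\phi\|\,\|b(f)\phi\|\le\theta\Theta^2\|q\phi\|^2+\langle\phi,R\phi\rangle .$$
So $B=\theta(H+\Theta)$ and $R$ form a stabilizing pair, and $\operatorname{Tr}e^{-\beta(H-B)}<\infty$.

In the Fock vacuum, the only nonzero two-point functions of these operators are $\langle b_j^*b_j\rangle=n_j$ and $\langle b_jb_j^*\rangle=1+n_j$. The vacuum is quasi-free, so all their moments agree with those in the Gibbs state of finitely many independent oscillators with frequencies $\mu_j$. Thus
$$C_R=\prod_j\frac{1-e^{-\beta\mu_j}}{1-e^{-\beta(1-\theta)\mu_j}}<\infty .$$
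Apply (13). ∎
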